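\documentclass[12pt,reqno]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection}{1em}{}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{subsection}
\newtheorem*{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}

\title{A $\cos\pi\rho$ theorem for gap series on arbitrary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a transcendental entire function of lower order $\rho$ whose non-zero Taylor
coefficients have maximal density $\Delta$. We prove that if $\rho\Delta<\frac12$, then
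\[
\limsup_{z\to\infty,\ z\in\Gamma}\ \frac{\log|f(z)|}{\log M(|z|,f)}\ \ge\ \cos\pi\rho\Delta
\]
on every curve $\Gamma$ going to infinity. In particular, $f$ has no finite asymptotic
value, which answers a question from Hayman's collection. Both constants are sharp.
We also give a sharp version for functions of infinite order.
\end{abstract}

\section{Introduction and main results}

\subsection{Gap series and asymptotic values.}
This paper is concerned with the behaviour along curves of transcendental entire functions
\begin{equation}\label{eq:f}
f(z)=a_0+\sum_{j\ge1}a_jz^{\lambda_j},
\end{equation}
where $\Lambda=\{\lambda_1<\lambda_2<\dots\}$ is a sequence of positive integers.
We write $n(t)$ for the number of $\lambda_j\le t$, and
\[
\Delta=\sup_{0<\xi<1}\ \limsup_{t\to\infty}\frac{n(t)-n(\xi t)}{(1-\xi)t}
\]
for P\'olya's maximal density of $\Lambda$. It equals $\lim n(t)/t$ when this limit exists.
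The maximum modulus of $f$ is denoted by $M(r,f)$, and
\[
\rho=\liminf_{r\to\infty}\frac{\log\log M(r,f)}{\log r}
\]
is its lower order.

Two classical results prevent $f$ from being bounded on a curve going to infinity. One is
Wiman's theorem, which applies when the order is less than $\frac12$. The other is
P\'olya's theorem \cite{Polya}, later sharpened by Fuchs \cite{Fuchs}, which applies when
the order is finite and $\Delta=0$. Problem~2.12a in Hayman's collection \cite{HL} asks
for the statement that would join them:
\begin{quote}
\emph{If the product of the order and the maximal density is less than $\frac12$, is it
true that $f$ has no finite asymptotic value?}
\end{quote}
The constant cannot be increased. The function $z^{-m/2}\sin z^{m/2}$ has order $m/2$ and
density $1/m$, and it tends to zero on the positive ray.

For \emph{rays}, the sharp threshold is classical; see Macintyre \cite{Macintyre}, Edrei
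\cite{Edrei}, and Anderson and Binmore \cite{AB}. For curves, the closest results known to
us are the following. K\"ovari \cite{Kovari} answered the question with a smaller absolute
constant in place of $\frac12$. Fryntov \cite{Fryntov} considered curves that meet each
circle $|z|=r$ only once. He showed that along them the upper limit of
$\log|f|/\log M$ is at least $2\cos\pi\rho\Delta-1$, provided that $\rho\Delta<\frac13$
(see the update to Problem~2.12 in \cite{HL}).

\subsection{Functions of finite lower order.}
Our first result has the sharp constants and puts no restriction on the curve.

\begin{theorem}\label{thm1}
Suppose that $\rho<\infty$, $\rho\Delta<\frac12$, and $0<\theta<\cos\pi\rho\Delta$.
Then, outside any given disk, there is a closed curve that winds once around the origin
and on which
\begin{equation}\label{eq:main}
\log|f(z)|>\theta\log M(|z|,f).
\end{equation}
\end{theorem}

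An unbounded connected set meets all sufficiently distant closed curves of this kind.
Hence the answer to the question is positive.

\begin{corollary}
If $\rho<\infty$ and $\rho\Delta<\frac12$, then, for every unbounded connected set $\Gamma$,
\[
\limsup_{z\to\infty,\ z\in\Gamma}\frac{\log|f(z)|}{\log M(|z|,f)}\ge\cos\pi\rho\Delta .
\]
In particular, $f$ has no finite asymptotic value.
\end{corollary}

We do not prove that the closed curves can be taken to be circles. That stronger statement
concerns the minimum modulus (cf.\ Problem~2.12 in \cite{HL}), and it is not settled here.

\subsection{The scale of growth.}
Theorem~\ref{thm1} is a special case of a result in which both the growth of $f$ and the
density of $\Lambda$ are measured by one analytic function $\gamma$. We take this scale
from Kiro and Sodin \cite{KS}.

Let $\gamma$ be analytic and zero-free in an angle $|\arg(s+c)|<\alpha_0$, where $c>0$ and
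$\frac\pi2<\alpha_0\le\pi$, and let it be positive on the real points of this angle. Write
$\gamma(s)=L(s)^s$ and $\e(s)=sL'(s)/L(s)$.

\begin{definition}[\cite{KS}]
The function $\gamma$ is \emph{admissible} if $\e$ is positive and bounded on $(0,\infty)$
and
\begin{itemize}
\item[{\rm (A)}] $\int^\infty\e(t)t^{-1}\dd t=\infty$;
\item[{\rm (B)}] $t\e'(t)=o(\e(t))$ as $t\to\infty$;
\item[{\rm (C)}] $\e(te^{\ii\ph})\sim\e(t)$ as $t\to\infty$, locally uniformly in
$|\ph|<\alpha_0$.
\end{itemize}
\end{definition}

Such a function generates a kernel, whose moments are the values of $\gamma$, and the
series
\[
E(z)=\sum_{m\ge0}\frac{z^m}{\gamma(m+1)}.
\]
It is shown in \cite{KS} that one saddle point controls both. For $z=e^x$ with large real
$x$, this point is the large positive root $s=s_x$ of
\begin{equation}\label{eq:saddle}
\Phi(s)=x,\qquad\text{where}\quad\Phi(s)=\log L(s)+\e(s).
\end{equation}
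Near $z=e^x$, the natural unit of length in the plane of $\log z$ is $\e(s_x)$, and the
natural unit for $\log|E|$ is $N(s_x)$, where
\[
N(t)=t\e(t).
\]

We measure $\Lambda$ in the same units and put
\[
\Delta_\gamma=\sup_{0<\xi<1}\ \limsup_{t\to\infty}\frac{n(t)-n(\xi t)}{(1-\xi)N(t)}.
\]
We also need a mild condition that excludes large clusters of exponents:
\begin{itemize}
\item[(S)] $\quad l-j\le C\,\e(\lambda_l)\sqrt{\lambda_l(\lambda_l-\lambda_j)}\quad$ for all
$1\le j<l$.
\end{itemize}
Since $l-j\le\lambda_l-\lambda_j\le\lambda_l$, condition (S) holds for every $\Lambda$ if
$\e$ is bounded away from zero on $[1,\infty)$.

\subsection{Gap series in the scale of $E$.}
We can now state the general result and its converse.

\begin{theorem}\label{thm2}
Let $\gamma$ be admissible, and let $\Lambda$ satisfy {\rm (S)} and
$\Delta_\gamma<\frac12$. Suppose that a transcendental entire function \eqref{eq:f}
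satisfies
\begin{equation}\label{eq:growth}
\liminf_{r\to\infty}\frac{\log M(r,f)}{\log E(r)}<\infty .
\end{equation}
Then the conclusion of Theorem~\ref{thm1} holds for $0<\theta<\cos\pi\Delta_\gamma$.
\end{theorem}

\begin{theorem}\label{thm3}
Let $\gamma$ be admissible, and let $\Lambda$ satisfy {\rm (S)} and $n(t)\sim dN(t)$ with
$d>0$, so that $\Delta_\gamma=d$. Put
\[
Q(s)=\prod_{j\ge1}\Bigl(1-\frac{s^2}{\lambda_j^2}\Bigr),\qquad
F(z)=\sum_{j\ge1}\frac{z^{\lambda_j}}{\gamma(\lambda_j)Q'(\lambda_j)} .
\]
Then $F$ is entire and $\log M(r,F)\sim\log E(r)$. Moreover, as $r\to+\infty$,
\begin{align*}
\log|F(r)|&\le(\cos\pi d+o(1))\log M(r,F) &&\text{if } d<\tfrac12,\\
F(r)&\to0 &&\text{if } d>\tfrac12 .
\end{align*}
\end{theorem}

\subsubsection{Finite order.}\label{ex:finite}
Take $\gamma(s)=(1+s)^{s/p}$ with $p>0$. Then $\e(t)\to1/p$, condition (S) is automatic,
and $\Delta_\gamma=p\Delta$. By \eqref{eq:logE} below, $\log E(r)\sim r^p/(ep)$. Thus
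\eqref{eq:growth} holds whenever $p>\rho$. Taking $p$ close to $\rho$, we see that
\emph{Theorem~\ref{thm1} follows from Theorem~\ref{thm2}}.

With $p=\rho>0$, Theorem~\ref{thm3} shows that the constant $\cos\pi\rho\Delta$ is sharp for
each individual sequence $\Lambda$ having a positive density $\Delta$.

\subsubsection{Series over the primes.}
Take $\gamma(s)=(\log(s+e))^{bs}$ with $b>0$. Then $\e(t)\sim b/\log t$ and
$\log\log E(r)\sim r^{1/b}$. Let $\Lambda$ be the set of primes. The prime number theorem
gives $n(t)\sim N(t)/b$. Condition (S) follows from the Brun--Titchmarsh bound
$n(t+y)-n(t)\le Cy/\log(2y)$, $y\ge1$.

Applying Theorem~\ref{thm2} with each $b>2$, we find that a non-zero entire function
$f(z)=\sum_{p\ {\rm prime}}a_pz^p$ which is bounded on some curve going to infinity must
satisfy
\[
\liminf_{r\to\infty}\frac{\log\log\log M(r,f)}{\log r}\ge\frac12 .
\]
By Theorem~\ref{thm3} with $b<2$, no larger constant is possible.

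\subsection{The method.}
We compare $\log M(e^x,f)$ with the saddle value $N(s_x)$. This gives annuli in which, in
the units described above, $f$ grows no faster than a function of order one. In these annuli,
a kernel with prescribed moments shows that $\log|f|$ is almost maximal somewhere on each
arc of length slightly more than $2\pi\Delta_\gamma$. For finite order, these two steps
are versions of the P\'olya peak lemma \cite{DS} and of P\'olya's theorem on growth in
angles \cite{Polya}.

It remains to show that two points of almost maximal growth cannot be close to each other
if a set where $f$ is small separates them. This is the new step,
Lemma~\ref{lem:two}, and it needs no information about the shape of the separating set.
Its proof doubles the variables and moves the two points as mirror images of each other.
This device is well known in elliptic and parabolic equations; see Ishii and Lions
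\cite{IL} and Andrews and Clutterbuck \cite{AC}. We apply it to a geometric mean, by
analogy with Lavrentiev's inequality for two non-overlapping domains.

Theorem~\ref{thm3} combines Macintyre's construction of gap series by residues
\cite{Macintyre} with integration along rays through the complex saddle point, as in
\cite{KS}.

\section{Preliminaries}

From now on, $\gamma$ is admissible and $\Lambda$ satisfies (S). The letters $C$ and $c$
stand for positive constants, not necessarily the same at each occurrence.

\subsection{Slow variation.}
By (B), $\e(vt)/\e(t)\to1$ as $t\to\infty$, locally uniformly in $v>0$. Moreover,
$\sqrt t\,\e(t)$ eventually increases and $\e(t)/\sqrt t$ eventually decreases. In
particular,
\begin{equation}\label{eq:potter}
\sqrt u\,\e(u)\le C\sqrt t\,\e(t)\qquad(1\le u\le t),
\end{equation}
and $N(t)\ge c\sqrt t$ for $t\ge1$. We also have
\begin{equation}\label{eq:deriv}
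tN'(t)\sim N(t),\qquad t\Phi'(t)\sim\e(t).
\end{equation}
Hence, using (A), both $N$ and $\Phi$ eventually increase to $+\infty$.

Condition (S) with $j=1$ gives $n(t)\le CN(t)$. Therefore
\begin{equation}\label{eq:count}
n(vt)\le CN(t)\max(v^{1/2},v^{3/2})\qquad(t\ge1,\ v>0).
\end{equation}
For fixed $0\le a<b$ and $t\to\infty$, we have
\begin{equation}\label{eq:blocks}
n(bt)-n(at)\le\bigl(\Delta_\gamma(b-a)+o(1)\bigr)N(t).
\end{equation}
For $a>0$ this follows from the definition of $\Delta_\gamma$. The case $a=0$ then follows
from \eqref{eq:count}.

\subsection{The saddle value.}

\begin{lemma}\label{lem:laplace}
Let $b>0$, and let $\chi(t)=o(N(t))$ be a real, measurable, locally bounded function on
$[1,\infty)$. Put $g_x(t)=bt(x-\log L(t))+\chi(t)$. Then, as $x\to\infty$,
\begin{equation}\label{eq:profile}
\frac{g_x(vs_x)}{N(s_x)}\to bv(1-\log v)
\end{equation}
locally uniformly in $v>0$. Furthermore, both $\sum_{m\ge1}e^{g_x(m)}$ and
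$\int_1^\infty e^{g_x(t)}\dd t$ are at most $\exp[(b+o(1))N(s_x)]$.
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:laplace}}:
Write $s=s_x$. By \eqref{eq:saddle},
\[
x-\log L(t)=\e(s)-\int_s^t\frac{\e(u)}u\dd u ,
\]
which gives \eqref{eq:profile}. For $1\le t\le s$, the same identity and \eqref{eq:potter}
give $g_x(t)\le CN(s)\sqrt{t/s}$. Since $v(1-\log v)\le1$, it follows that
$g_x\le(b+o(1))N(s)$ on $[1,e^7s]$.

For large $s$ and $t\ge s$, we have $\chi(t)\le bt\e(t)$, and (B) gives
$\e(t)\le\e(s)+\frac12\int_s^t\e(u)u^{-1}\dd u$. Thus, for $t\ge e^7s$,
\[
g_x(t)\le bt\Bigl(2\e(s)-\frac12\int_s^{e^7s}\frac{\e(u)}u\dd u\Bigr)\le-bt\e(s).
\]
This range contributes at most $C/\e(s)\le Cs$ to the sum and to the integral. Since
$\log s=o(N(s))$, the lemma follows. \hfill$\Box$

\medskip
We apply the lemma with $b=1$ and $\chi=0$ to $e^xE(e^x)=\sum_{m\ge1}e^{mx}/\gamma(m)$, and
use the term with $m$ nearest to $s_x$ for a lower bound. As $x=O(\log s_x)$, we get
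\begin{equation}\label{eq:logE}
\log E(e^x)\sim N(s_x).
\end{equation}
This is a crude form of the asymptotics in \cite{KS}.

\subsection{The choice of annuli.}

\begin{lemma}\label{lem:peak}
Let $B$ be a continuous function on a half-line that increases to $+\infty$ and satisfies
$\liminf_{x\to\infty}B(x)/N(s_x)<\infty$. Let $k_0>1$, $A>0$ and $\eta>0$. Then there are
arbitrarily large $x_0$ with the following property. If $S$ is the large root of
$N(S)=B(x_0)$, then, for some $\kappa\in[0,k_0]$,
\[
B(x_0+\e(S)\tau)\le(1+\eta)B(x_0)e^{\kappa\tau},\qquad|\tau|\le A .
\]
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:peak}}:
For large $x$, define $S(x)$ by $N(S(x))=B(x)$, and put $h(x)=\e(S(x))$. By the hypothesis
and \eqref{eq:deriv}, along a sequence of $x$ tending to infinity we have $S(x)\le Cs_x$,
and hence
\begin{equation}\label{eq:slow}
\Phi(S(x))\le x+C .
\end{equation}
Fix $1<k_2<k_1<k_0$ and put $H=1+2k_1A$. Choose $T\ge4A$ so that $e^{25HA/T}\le1+\eta$.

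We claim that there are arbitrarily large $x$ with
\begin{equation}\label{eq:step}
B(x+Th(x))\le e^{k_1T}B(x).
\end{equation}
Otherwise, start from a large $x_1$ and put $x_{j+1}=x_j+Th(x_j)$. Then
$B(x_{j+1})>e^{k_1T}B(x_j)$, so $x_j\to\infty$, and $S(x_{j+1})\ge e^{k_2T}S(x_j)$ for large
$j$. By \eqref{eq:deriv},
\[
\Phi(S(x_{j+1}))-\Phi(S(x_j))\ge(k_2+o(1))Th(x_j)=(k_2+o(1))(x_{j+1}-x_j).
\]
The steps $x_{j+1}-x_j$ are bounded and $\Phi(S(x))$ increases. Summing, we get
$\Phi(S(x))\ge(k_2+o(1))x$ as $x\to\infty$. This contradicts \eqref{eq:slow} and proves the
claim.

Take a large $x$ satisfying \eqref{eq:step}, and put
\[
g(\tau)=\log B(x+h(x)\tau),\qquad d_j=g((1-j)T)-g(-jT),\quad j=0,1,\dots
\]
These increments are non-negative and $d_0\le k_1T$. Let $j$ be the first index with
$d_{j+1}\ge d_j-1$. Then $j\le k_1T$ and $d_0,\dots,d_j\le k_1T$. Put $p=d_j/T\in[0,k_1]$
and
\[
\psi(\tau)=g(\tau-jT)-g(-jT)-p\tau .
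\]
We have $\psi(0)=\psi(T)=0$ and $\psi(-T)\le1$. Since $g$ increases, $\psi\le H$ on the
intervals $[-T-2A,-T]$ and $[T-2A,T]$.

The function $\psi(\tau)-5H\tau^2/T^2$ is therefore negative on these two intervals, and it
vanishes at $0$. Its maximum over $[-T-2A,T]$ is attained at some $\tau_0\in(-T,T-2A)$, and
$\psi(\tau_0)\ge0$. For $|\tau|\le2A$, we obtain
\[
\psi(\tau_0+\tau)-\psi(\tau_0)\le\frac{5H(4AT+4A^2)}{T^2}\le\frac{25HA}T .
\]
With $x_0=x+h(x)(\tau_0-jT)$, this yields
\[
B(x_0+h(x)\tau)\le(1+\eta)B(x_0)e^{p\tau},\qquad|\tau|\le2A .
\]
Finally, $-(j+1)k_1T\le\log(B(x_0)/B(x))\le k_1T$. So $S(x_0)/S(x)$ stays between two
positive constants, and $h(x_0)/h(x)\to1$ as $x\to\infty$. The lemma follows with
$\kappa=p\,h(x_0)/h(x)$. \hfill$\Box$

\subsection{A kernel with prescribed moments.}

\begin{lemma}\label{lem:kernel}
Let $d>\Delta_\gamma$ and $\eta>0$. Let $S$ be sufficiently large and $h=\e(S)$. Then every
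sum $P(y)=\sum_{\lambda_l\le10S}c_le^{\ii\lambda_lhy}$ satisfies
\[
\max_l|c_l|\le e^{\eta N(S)}\max_I|P|
\]
for every closed interval $I$ of length $2\pi d$.
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:kernel}}:
A translation does not change $|c_l|$, so we may take $I=[-\pi d,\pi d]$. Write
$N=N(S)=hS$ and $m=n(10S)\le CN$. Fix $j\le m$, and put
$\mu_l=dh(\lambda_l-\lambda_j)$ for $l\le m$. By (S) and \eqref{eq:potter},
\begin{equation}\label{eq:mu}
|\mu_l|\ge c\,(l-j)^2/N .
\end{equation}

Let $1/\delta$ be a large integer. The constants below do not depend on $\delta$, $j$ or
$S$. Divide $(0,10S]$ into half-open intervals of length $\delta S$. By \eqref{eq:blocks},
each contains at most $(\Delta_\gamma+o(1))\delta N$ points of $\Lambda$. Its image under
the map $\lambda\mapsto dh(\lambda-\lambda_j)$ contains at least $d\delta N-2$ non-zero
integers. Hence, for large $S$, there are distinct non-zero integers $\nu_l$, where
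$l\le m$ and $l\ne j$, such that $|\nu_l-\mu_l|\le d\delta N$. Put
\[
G(s)=\frac{\sin\pi s}{\pi s}\,\prod_{l\ne j}\frac{\nu_l}{\mu_l}\cdot
\frac{s-\mu_l}{s-\nu_l}.
\]
This is an entire function of exponential type $\pi$, with $G(0)=1$ and $G(\mu_l)=0$ for
$l\ne j$.

By \eqref{eq:mu} and the identity $\int_0^\infty\log(1+a^2u^{-2})\dd u=\pi a$, $a>0$,
\[
\sum_{l\ne j}\log\Bigl|\frac{\nu_l}{\mu_l}\Bigr|
\le2\sum_{q\ge1}\log\Bigl(1+\frac{C\delta N^2}{q^2}\Bigr)\le C\sqrt\delta\,N .
\]
Now let $s$ be real. At most one $\nu_l$ satisfies $|s-\nu_l|<\frac12$. Among the others,
the $q$-th nearest to $s$ lies at distance at least $q/4$. Since $\log(1+u)\le\sqrt u$, the
sum of $\log|(s-\mu_l)/(s-\nu_l)|$ over these others is at most
\[
\sum_{q\le m}\sqrt{4d\delta N/q}\le C\sqrt\delta\,N .
\]
For the exceptional factor we use $|\sin\pi s|\le\pi|s-\nu_l|$. Altogether,
\[
|G(s)|\le\frac{CNe^{C\sqrt\delta N}}{1+|s|},\qquad s\in\mathbb R .
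\]

By the Paley--Wiener theorem, $G(s)=\int_{-\pi}^\pi K(t)e^{\ii st}\dd t$ with
$\|K\|_{L^1}\le CNe^{C\sqrt\delta N}$. The values of $G$ at the points $\mu_l$ give
\[
c_j=\int_{-\pi}^\pi K(t)\sum_{l\le m}c_le^{\ii\mu_lt}\dd t .
\]
The modulus of the sum under the integral is $|P(td)|$. It remains to choose $\delta$ so
small that $C\sqrt\delta<\eta$. \hfill$\Box$

\subsection{A two-point inequality.}
We write $w=\tau+\ii y$ and $\Pi_A=\{w\colon|\tau|<A\}$, and denote the Laplacian by
$\nabla^2$. The model for the next lemma is the function $u=e^{k\tau}\sin(k|y|+\alpha)$ near
the real axis. For this function, the quantity $Y$ defined below equals $|y|$.

\begin{lemma}\label{lem:two}
Given $0<\theta<\theta_1<1$, $0<k_0<k$ and $\sigma>0$, there is $A\ge1$ with the following
property. Let $u\colon\Pi_A\to[-\infty,\infty)$ be continuous, and harmonic where it is
positive. Let $0\le\kappa\le k_0$, and suppose that
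\[
V(w):=e^{-\kappa\tau}u(w)\le\theta_1\qquad\text{in }\Pi_A .
\]
On the open set $W=\{w\in\Pi_A\colon V(w)>\theta\}$, put
\[
Y=\frac{\arcsin V-\arcsin\theta}{k}.
\]
If two purely imaginary points $w_1^*$, $w_2^*$ lie in different components of $W$, then
\begin{equation}\label{eq:two}
2\sqrt{Y(w_1^*)Y(w_2^*)}\le|w_1^*-w_2^*|+\sigma .
\end{equation}
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:two}}:
Put $\alpha=\arcsin\theta$. In $W$ we have $\nabla^2V+2\kappa V_\tau+\kappa^2V=0$ and
$V=\sin(kY+\alpha)$. Hence
\begin{equation}\label{eq:Y}
\nabla^2Y=\beta(Y)\bigl(|\nabla Y|^2-\kappa^2/k^2\bigr)-2\kappa Y_\tau,
\qquad\beta(Y)=k\tan(kY+\alpha).
\end{equation}
The function $\beta$ increases. In $W$ we have $0<Y<\pi/(2k)$ and
$k\tan\alpha\le\beta(Y)\le k\tan(\arcsin\theta_1)$.

Let $\omega\in(0,1)$ be a small number, to be chosen at the end, and take
\[
A=1+\frac\pi k+\sqrt{\frac\pi{k\omega}} .
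\]
For $j=1,2$, let $D_j$ be the component of $W$ containing $w_j^*$. Let $Y_j$ be equal to
$Y$ in $D_j$ and to zero in $\Pi_A\setminus D_j$. Since $V=\theta$ on
$\Pi_A\cap\partial D_j$, both functions $Y_j$ are continuous. On $\Pi_A\times\Pi_A$,
consider
\[
Z(w_1,w_2)=2\sqrt{Y_1(w_1)Y_2(w_2)}-|w_1-w_2|-\omega|w_1+w_2-w_1^*-w_2^*|^2 .
\]
Wherever $Z\ge0$, we have
\begin{equation}\label{eq:loc}
|w_1-w_2|\le\frac\pi k,\qquad|w_1+w_2-w_1^*-w_2^*|\le\sqrt{\frac\pi{k\omega}} .
\end{equation}
So $\{Z\ge0\}$ is a compact subset of $\Pi_A\times\Pi_A$.

Suppose that \eqref{eq:two} fails. Then $Z$ attains a maximum greater than $\sigma$ at some
pair $(w_1,w_2)$, which we now fix. Put $t_j=Y_j(w_j)$. Since $4t_1t_2>\sigma^2$,
\[
\frac{k\sigma^2}{2\pi}\le t_j\le\frac\pi{2k}.
\]
In particular, $w_j\in D_j$. Therefore $w_1\ne w_2$, and $Z$ is smooth near $(w_1,w_2)$.
All implied constants below depend only on $\theta$, $\theta_1$, $k$ and $\sigma$.

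Put
\[
p=\sqrt{t_2/t_1},\qquad\mathbf e=\frac{w_1-w_2}{|w_1-w_2|},\qquad
\xi=2\omega(w_1+w_2-w_1^*-w_2^*).
\]
By \eqref{eq:loc}, $|\xi|=O(\sqrt\omega)$. The vanishing of the gradient of $Z$ gives
\begin{equation}\label{eq:grad}
p\,\nabla Y(w_1)=\mathbf e+\xi,\qquad p^{-1}\nabla Y(w_2)=-\mathbf e+\xi .
\end{equation}

Let $R$ be the orthogonal reflection of the plane with $R\mathbf e=-\mathbf e$. The function
\[
\phi(\zeta)=Z(w_1+\zeta,\,w_2+R\zeta)
\]
has a maximum at $\zeta=0$, so $\nabla^2\phi(0)\le0$. We compute this Laplacian term by
term. For small $\zeta$, the distance between the two points equals
$|w_1-w_2|+2\langle\zeta,\mathbf e\rangle$. This is an affine function, and it contributes
nothing. The last term of $Z$ contributes $-8\omega$. The first term contributes
\[
p\,\nabla^2Y(w_1)+p^{-1}\nabla^2Y(w_2)
-\frac{\sqrt{t_1t_2}}2\,\Bigl|\frac{\nabla Y(w_1)}{t_1}-\frac{R\nabla Y(w_2)}{t_2}\Bigr|^2 .
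\]
By \eqref{eq:grad}, the vector inside the modulus is $(\xi-R\xi)/\sqrt{t_1t_2}$. Thus
\[
\nabla^2\phi(0)=p\,\nabla^2Y(w_1)+p^{-1}\nabla^2Y(w_2)+O(\omega).
\]

We substitute \eqref{eq:Y} and \eqref{eq:grad}. The two terms containing $Y_\tau$ add up to
$-4\kappa\re\xi=O(\sqrt\omega)$. Writing $\beta_j=\beta(t_j)$ and $q=\kappa/k$, we get
\begin{align*}
\nabla^2\phi(0)
&=\beta_1\bigl(p^{-1}-q^2p\bigr)+\beta_2\bigl(p-q^2p^{-1}\bigr)+O(\sqrt\omega)\\
&=(\beta_1-\beta_2)\,\frac{t_1-t_2}{\sqrt{t_1t_2}}
+(1-q^2)\bigl(\beta_1p+\beta_2p^{-1}\bigr)+O(\sqrt\omega).
\end{align*}
The first term is non-negative because $\beta$ increases. The second is at least
$2(1-k_0^2/k^2)\,k\tan\alpha>0$. If $\omega$ is small enough in terms of $\theta$,
$\theta_1$, $k_0$, $k$ and $\sigma$, then $\nabla^2\phi(0)>0$. This contradiction proves the
lemma. \hfill$\Box$

\section{Proof of Theorem~\ref{thm2}}

\subsection{The choice of parameters.}
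Since $\theta<\cos\pi\Delta_\gamma$, we have $\frac\pi2-\arcsin\theta>\pi\Delta_\gamma$.
We can therefore fix $d>\Delta_\gamma$, $1<k_0<k<2$, $0<\eta<\frac15$ and $\sigma>0$ so that
\begin{equation}\label{eq:param}
\frac2k\Bigl(\arcsin\frac{1-3\eta}{1+2\eta}-\arcsin\theta\Bigr)>2\pi d+\sigma .
\end{equation}
Put $\theta_1=(1+\eta)/(1+2\eta)$, and take $A$ from Lemma~\ref{lem:two}.

By \eqref{eq:growth} and \eqref{eq:logE}, Lemma~\ref{lem:peak} applies to
$B(x)=\log M(e^x,f)$. Let $x_0$, $S$ and $\kappa$ be given by that lemma, with $x_0$ large.
Write $h=\e(S)$ and $N=hS=B(x_0)$. Then
\begin{equation}\label{eq:peak}
B(x_0+h\tau)\le(1+\eta)Ne^{\kappa\tau},\qquad|\tau|\le A .
\end{equation}
Hence the function
\[
u(w)=\frac{\log|f(e^{x_0+hw})|}{(1+2\eta)N}
\]
satisfies the assumptions of Lemma~\ref{lem:two}. We keep the notation $V$, $W$, $Y$ of
that lemma. If $w\in W$, then, by \eqref{eq:peak},
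\[
\log|f(e^{x_0+hw})|>\theta(1+2\eta)Ne^{\kappa\tau}\ge\theta B(x_0+h\tau).
\]
So \eqref{eq:main} holds on the image of $W$ under the map $w\mapsto e^{x_0+hw}$.

\subsection{Points of almost maximal growth.}
Consider the set
\[
\mathcal M=\bigl\{y\in\mathbb R\colon\log|f(e^{x_0+\ii hy})|\ge(1-3\eta)N\bigr\}.
\]
It is closed and has period $2\pi/h$. We claim that, for large $x_0$, it meets every closed
interval of length $2\pi d$.

By \eqref{eq:peak}, $B(x_0+h)\le9N$. Cauchy's inequalities give
\[
\sum_{\lambda_l>10S}|a_l|e^{\lambda_lx_0}\le e^{9N}\sum_{m>10S}e^{-mh}
\le\frac{e^{-N}}{1-e^{-h}}\le1
\]
for large $x_0$, since $1/h=S/N$ and $S\le CN^2$. Let
\[
P(y)=\sum_{\lambda_l\le10S}a_le^{\lambda_lx_0}e^{\ii\lambda_lhy}.
\]
Then $|f(e^{x_0+\ii hy})-P(y)|\le|a_0|+1$ for all real $y$. The maximum of $|f|$ on this
circle is $e^N$, and $P$ has at most $10S\le CN^2$ terms. So some coefficient of $P$ has
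modulus at least $e^{(1-\eta)N}$. By Lemma~\ref{lem:kernel},
$\max_I|P|\ge e^{(1-2\eta)N}$ on every closed interval $I$ of length $2\pi d$. This proves
the claim.

\subsection{Joining these points.}
If $y\in\mathcal M$, then $V(\ii y)\ge(1-3\eta)/(1+2\eta)$. By \eqref{eq:param}, we have
$\ii y\in W$ and $2Y(\ii y)>2\pi d+\sigma$. Lemma~\ref{lem:two} now shows that, whenever
$y_1,y_2\in\mathcal M$ and $|y_1-y_2|\le2\pi d$, the points $\ii y_1$ and $\ii y_2$ lie in
the \emph{same} component of $W$.

The complementary intervals of $\mathcal M$ have length at most $2\pi d$. Hence any two
points of $\mathcal M$ are linked by a finite chain in $\mathcal M$ with steps of length at
most $2\pi d$. It follows that the whole set $\ii\mathcal M$ lies in one component of $W$.

Take $y\in\mathcal M$, and join $\ii y$ to $\ii(y+2\pi/h)$ by a path in $W$. Its image under
$w\mapsto e^{x_0+hw}$ is a closed curve that winds once around the origin, and
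\eqref{eq:main} holds on it. This curve lies in the annulus $|\log|z|-x_0|<Ah$. Since $h$ is
bounded and $x_0$ can be arbitrarily large, Theorem~\ref{thm2} is proved. By
Section~\ref{ex:finite}, so is Theorem~\ref{thm1}. \hfill$\Box$

\section{Proof of Theorem~\ref{thm3}}

\subsection{The canonical product.}

\begin{lemma}\label{lem:Q}
Under the assumptions of Theorem~\ref{thm3},
\[
\log|Q(te^{\pm\ii\ph})|=(\pi d\sin\ph+o(1))N(t),\qquad t\to\infty,
\]
locally uniformly in $0<\ph<\pi$. Furthermore, $\log|Q'(\lambda_j)|=o(N(\lambda_j))$.
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:Q}}:
Let $m_t$ be the measure with mass $1/N(t)$ at each point $\lambda_l/t$. On compact
intervals, $m_t$ converges weakly to $d$ times Lebesgue measure. We have
\[
\frac{\log|Q(te^{\pm\ii\ph})|}{N(t)}=\int_0^\infty\log|1-e^{2\ii\ph}v^{-2}|\dd m_t(v).
\]
The integrand is $O(\log\frac1v)$ near zero and $O(v^{-2})$ near infinity. By
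\eqref{eq:count}, the contributions of $(0,\delta)$ and $(1/\delta,\infty)$ tend to zero
with $\delta$, uniformly in $t$ and $\ph$. The first assertion follows, since
\[
\int_0^\infty\log|1-e^{2\ii\ph}v^{-2}|\dd v=\pi\sin\ph,\qquad0\le\ph\le\pi .
\]

For $t=\lambda_j$, the quantity $N(t)^{-1}\log|tQ'(t)/2|$ equals the same integral against
$m_t$, taken with $\ph=0$ and with the atom at $v=1$ removed. By (S), the remaining measure
gives the interval $[1-\delta,1+\delta]$ mass at most $C\sqrt\delta$, for all
$0<\delta\le\frac12$. So small neighbourhoods of $v=1$ also contribute uniformly little,
and the limit is zero. \hfill$\Box$

\subsection{The growth of $F$.}
By Lemma~\ref{lem:Q}, the coefficient of $z^{\lambda_j}$ in $F$ has modulus
\[
\exp\bigl[-\lambda_j\log L(\lambda_j)+o(N(\lambda_j))\bigr].
\]
Lemma~\ref{lem:laplace} with $b=1$ shows that $F$ is entire and that
$\log M(e^x,F)\le(1+o(1))N(s_x)$. Since $n(t)\sim dN(t)$, there is an exponent
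$\lambda_j=(1+o(1))s_x$. Cauchy's inequality for this term, together with
\eqref{eq:profile}, gives the matching lower bound. By \eqref{eq:logE},
$\log M(r,F)\sim\log E(r)$.

\subsection{An integral representation.}
Integrating (C) along a circular arc, we get
$\log L(te^{\ii\ph})=\log L(t)+(\ii\ph+o(1))\e(t)$, uniformly in $|\ph|\le\frac\pi2$.
Combining this with Lemma~\ref{lem:Q}, we find that, for $s=te^{\pm\ii\ph}$ and
$t\to\infty$,
\begin{equation}\label{eq:ray}
\log\Bigl|\frac{e^{sx}}{\gamma(s)Q(s)}\Bigr|
=t\cos\ph\,\bigl(x-\log L(t)\bigr)+\bigl((\ph-\pi d)\sin\ph+o(1)\bigr)N(t).
\end{equation}
The error term does not depend on the real number $x$, and it is locally uniform in
$0<\ph\le\frac\pi2$.

If $|s|=R$ and $R-\frac12$ is a large integer, then
\[
|Q(s)|\ge\prod_{m>R/\sqrt2}\Bigl|1-\frac{R^2}{m^2}\Bigr|\ge e^{-CR}.
\]
On the other hand, $L(t)\to\infty$ by (A). So, for fixed $x$, the function
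$e^{sx}/\gamma(s)$ decays faster than any exponential in each angle
$|\arg s|\le\ph<\frac\pi2$. The residue theorem therefore gives
\begin{equation}\label{eq:rep}
F(e^x)=-\frac1{2\pi\ii}\int_{\mathcal L_\ph}\frac{e^{sx}}{\gamma(s)Q(s)}\dd s,
\qquad0<\ph<\frac\pi2 .
\end{equation}
Here $\mathcal L_\ph$ consists of the rays $\arg s=\pm\ph$ and is oriented upwards.

\subsection{Case I: $d<\frac12$.}
We choose $\ph=\pi d$. This is the direction of the saddle point, and in this direction the
last term of \eqref{eq:ray} is $o(N(t))$. The part $|s|\le1$ of the integral \eqref{eq:rep}
is $O(e^x)$, and $x=o(N(s_x))$. To the remaining part we apply Lemma~\ref{lem:laplace} with
$b=\cos\pi d$. This gives
\[
\log|F(e^x)|\le(\cos\pi d+o(1))N(s_x),
\]
which is the required estimate.

\subsection{Case II: $d>\frac12$.}
Fix $x$. For $\frac\pi4\le\ph\le\frac\pi2$ and large $t$, the right-hand side of
\eqref{eq:ray} is at most $-cN(t)\le-c\sqrt t$. We may thus rotate the rays in
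\eqref{eq:rep} to the imaginary axis and obtain
\[
F(e^x)=-\frac1{2\pi}\int_{-\infty}^\infty\frac{e^{\ii tx}}{\gamma(\ii t)Q(\ii t)}\dd t .
\]
The integral converges absolutely. By the Riemann--Lebesgue lemma, it tends to zero as
$x\to\infty$. Theorem~\ref{thm3} is proved. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AB} J.~M.~Anderson and K.~G.~Binmore,
\emph{Coefficient estimates for lacunary power series and Dirichlet series. I, II},
Proc. London Math. Soc. (3) {\bf 18} (1968), 36--68.

\bibitem{AC} B.~Andrews and J.~Clutterbuck,
\emph{Proof of the fundamental gap conjecture},
J. Amer. Math. Soc. {\bf 24} (2011), 899--916.

\bibitem{DS} D.~Drasin and D.~F.~Shea,
\emph{P\'olya peaks and the oscillation of positive functions},
Proc. Amer. Math. Soc. {\bf 34} (1972), 403--411.

\bibitem{Edrei} A.~Edrei,
\emph{Gap and density theorems for entire functions},
Scripta Math. {\bf 23} (1957), 117--141.

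\bibitem{Fryntov} A.~Fryntov,
\emph{On behavior of gap series on curves and a $\cos\pi\lambda$-type theorem},
Complex Variables Theory Appl. {\bf 37} (1998), 195--209.

\bibitem{Fuchs} W.~H.~J.~Fuchs,
\emph{Proof of a conjecture of G.~P\'olya concerning gap series},
Illinois J. Math. {\bf 7} (1963), 661--667.

\bibitem{HL} W.~K.~Hayman and E.~F.~Lingham,
\emph{Research Problems in Function Theory}, Fiftieth Anniversary Edition,
Springer, 2019.

\bibitem{IL} H.~Ishii and P.-L.~Lions,
\emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential
equations}, J. Differential Equations {\bf 83} (1990), 26--78.

\bibitem{KS} A.~Kiro and M.~Sodin,
\emph{On functions $K$ and $E$ generated by a sequence of moments},
Expo. Math. {\bf 35} (2017), 443--477; arXiv:1608.07147.

\bibitem{Kovari} T.~K\"ovari,
\emph{On the asymptotic paths of entire functions with gap power series},
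J. Analyse Math. {\bf 15} (1965), 281--286.

\bibitem{Macintyre} A.~J.~Macintyre,
\emph{Asymptotic paths of integral functions with gap power series},
Proc. London Math. Soc. (3) {\bf 2} (1952), 286--296.

\bibitem{Polya} G.~P\'olya,
\emph{Untersuchungen \"uber L\"ucken und Singularit\"aten von Potenzreihen},
Math. Z. {\bf 29} (1929), 549--640.

\end{thebibliography}

\end{document}
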